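\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Explicit Codes for Arbitrary Multidimensional Clusters with Excess Redundancy of Optimal Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct binary linear codes which correct connected cluster-errors of unknown shape in an array of any fixed dimension. The codes exist for all array sizes and all cluster sizes. They are constructed, encoded, and decoded deterministically in polynomial time. For an array with $N$ positions we obtain the following:
\begin{enumerate}
\item A code which corrects an arbitrary cluster of size $b$ with redundancy $\log_2N+O(b)$. The excess redundancy has optimal order. This closes the gap between $\Omega(b)$ and $O(b\log b)$ left open by Etzion and Yaakobi, and it removes their need for very large arrays.
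\item A constant number of explicit colorings, with $O(b)$ colors each, which on average give distinct colors to almost all the positions of every cluster of size $b$. In two dimensions, a single coloring which separates all the positions of every such cluster needs $\Omega(b^2)$ colors.
\item Codes which correct $t$ arbitrary clusters of total size $b$. For $t\le N^{1-\delta}$, with fixed $\delta>0$, their redundancy has optimal order outside one range of $b/t$, in which it is within a factor $O(\log\log N)$ of the optimum.
\end{enumerate}
\end{abstract}

\section{Introduction}
\label{sec:intro}

A physical defect in a two-dimensional or three-dimensional storage medium damages a connected region, whose shape the code designer does not know. A scratch, a round spot, and a branching crack of the same volume $b$ should all be corrected by one code. There are only $2^{O(b)}$ such error patterns up to translation. Hence, for an array with $N$ positions, one hopes to pay $\log_2N$ redundancy bits for the location and $O(b)$ bits for the pattern. For a code with redundancy $r$, the quantity $r-\lceil\log_2N\rceil$ is called the \emph{excess redundancy}~\cite{AMT,EY}.

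Etzion and Yaakobi~\cite{EY} gave two-dimensional codes for this problem with excess redundancy $O(b\log b)$, and a lower bound which is linear in $b$. They left the gap as an open problem. They also noted that their component codes are known only for very large lengths. The problem of an optimal construction was raised again in~\cite{YE}.

Existence is not the main obstacle. A random matrix with $O(b)$ rows distinguishes all the patterns in a cube of side $O(b)$, and it can be combined with the locator checks of Section~\ref{sec:one}. However, the known ways to certify such a matrix, or to decode with it, take time exponential in $b$. This is not polynomial in $N$ once $b$ is much larger than $\log N$. The algebraic construction of~\cite{EY} loses the factor $\log b$ because its BCH component treats the cluster as $b$ unrelated errors in a region of volume about $b^2$.

Our goal is to remove this factor by an explicit construction with an efficient decoder. We obtain redundancy
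$$
\log_2N+O(b)
$$
in every fixed dimension, with no condition relating $b$ to the sides of the array, and with algorithms which run in time polynomial in $N$. As far as we know, no polynomial-time construction with excess redundancy $o(b\log b)$ for all $N$ and $b$ was known, even in two dimensions.

The idea is the following. Partition the array into cubes. Most positions of a large cluster lie in cubes which contain many other positions of the cluster. Therefore, when we average over the cluster, the place of a position inside its cube behaves like a source of randomness. We extract a seed from this source and use it to hash the address of the cube. We do so at all scales. Only the smallest scale needs an independent seed, and that seed has constant length.

The paper proceeds as follows. Section~\ref{sec:known} describes earlier work and states the results which we use. Section~\ref{sec:cond} prepares the hash functions, and Section~\ref{sec:color} combines them into colorings. In Section~\ref{sec:cost} the colorings are turned into a code with a decoder. One cluster is corrected in Section~\ref{sec:one} and several clusters in Section~\ref{sec:several}. Section~\ref{sec:conc} concludes with open problems.

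\section{Known Constructions}
\label{sec:known}

Throughout, the dimension $D$ is fixed, all constants depend at most on $D$, and logarithms are to base 2. The positions of an $n_1\times\cdots\times n_D$ array are the integer vectors $x$ with $0\le x_i<n_i$, and $N=n_1\cdots n_D$. Two positions are \emph{adjacent} if they differ by at most one in every coordinate. A \emph{cluster} is a connected set of positions. This includes polyominoes, boxes, and Lee spheres.

We identify an error with its set of erroneous positions, so the sum of two errors is their symmetric difference. To correct a cluster of size $b$ means to correct every subset of every cluster with at most $b$ positions. Our codes are given by parity-check matrices, and systematic encoders are obtained by Gaussian elimination.

Four lines of earlier work are close to ours.

\begin{itemize}
\item Abdel-Ghaffar, McEliece, and van Tilborg~\cite{AMT} separated the identification of an error pattern from its location. Section~\ref{sec:one} follows this plan.

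\item Etzion and Yaakobi~\cite{EY} color the array and apply component codes to the parities of the color classes. For an arbitrary two-dimensional cluster their excess redundancy is at most $(b+1)\lceil2\log b\rceil+3$. Codes for small clusters and for bursts of weight two appear in~\cite{SE,YE,BES}.

\item Blaum, Bruck, and Vardy~\cite{BBV} studied colorings in which every cluster of size $b$ receives distinct colors. In the plane this requires at least $b^2/2$ colors.

\item Indyk and Razenshteyn~\cite{IR} studied graphs which expand only the sets of a structured family. Bah, Baldassarre, and Cevher~\cite{BBC} decode with such graphs by projecting onto the family. The graphs in both papers are obtained by the probabilistic method. Our decoder combines such a projection with the unique-neighbor argument of~\cite{SS} and with a cascade of error-reduction steps as in~\cite{Sp}.
\end{itemize}

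We use two kinds of functions $C:\{0,1\}^n\times\{0,1\}^\ell\to\{0,1\}^m$, whose second argument is called the \emph{seed}. The function $C$ is a \emph{$(W,\eps)$-condenser} if every $S\subseteq\{0,1\}^n$ with $|S|\le W$ satisfies
$$
2^{-\ell}\sum_y|C(S,y)|\ge(1-\eps)|S|,
$$
where $C(S,y)=\{C(x,y):x\in S\}$. It is an \emph{$(h,\eps)$-extractor} if $C(X,Y)$ is within statistical distance $\eps$ of uniform whenever $X$ takes each value with probability at most $2^{-h}$ and $Y$ is uniform and independent of $X$. Such a function is \emph{explicit} if it can be evaluated in time polynomial in $n$ and $\log(1/\eps)$. A seed can always be lengthened by unused bits, and the output of a condenser can be padded with zeroes.

\begin{theorem}[Guruswami, Umans, and Vadhan~\cite{GUV}]
\label{thm:GUV}
Let $1\le h\le n$ and $0<\eps\le1/2$. The following explicit functions exist, with input length $n$ and seed length $O(\log(n/\eps))$.
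\begin{enumerate}
\item For any constant $\alpha>0$, a $(2^h,\eps)$-condenser with output length at most $(1+\alpha)h+O(\log(n/\eps))$. Here the implied constants depend on $\alpha$.
\item An $(h,\eps)$-extractor with any prescribed output length $m\le h/2$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Gabber and Galil; see {\cite[Theorem 8.2]{HLW}}]
\label{thm:GG}
For every $m$ there are eight explicit affine permutations of $\Z_m^2$, namely four permutations and their inverses, whose averaging operator has norm at most $5\sqrt2/8$ on the functions with sum zero.
\end{theorem}

We also use standard facts on algebraic codes~\cite{Roth}. A shortened binary BCH code of length $n$ corrects $q$ errors with at most $q\lceil\log(n+1)\rceil$ checks. If $2^m>n$, then $2q$ Reed--Solomon (RS) checks over GF($2^m$) determine any word of length $n$ with at most $q$ nonzero symbols. The decoders, and the construction of the fields~\cite{Sh}, are deterministic and take time polynomial in $n$, $m$, and $q$.

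\section{Condensers with Short Seeds}
\label{sec:cond}

The positions of a cluster are spread unevenly among the cubes which it meets. Hence, we first note that a condenser also works for nonuniform distributions.

\begin{lemma}
\label{lem:invert}
Let $C$ be a $(W,\eps)$-condenser. Let $Z$ be a random input which takes at most $W$ values, and let $Y$ be a uniform seed independent of $Z$. Then there is a function $G$ for which
$$
\Pr[G(Y,C(Z,Y))\ne Z]\le\eps .
$$
\end{lemma}

\begin{IEEEproof}
Let $G(y,v)$ be a most probable $z$ with $C(z,y)=v$, and let $S_\theta=\{z:\Pr[Z=z]>\theta\}$. For a fixed $y$ the probability of success is
$$
\sum_v\ \max_{z:\,C(z,y)=v}\Pr[Z=z]=\int_0^\infty|C(S_\theta,y)|\,d\theta .
$$
Its average over $y$ is at least $(1-\eps)\int_0^\infty|S_\theta|\,d\theta=1-\eps$.
\end{IEEEproof}

We need a condenser whose seed length depends on the number of bits removed, and not on the input length. Such condensers originate in the work of Capalbo, Reingold, Vadhan, and Wigderson~\cite{CRVW}. We prove the version which we need. As in~\cite{Gol,CRT}, a small condenser is placed in each neighborhood of a large expander.

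\begin{lemma}
\label{lem:step}
There is a constant $c$ with the following property. Let $n\ge\rho\ge1$ be integers, let $0<\eps\le1/2$, and assume that $\rho\ge c\log(\rho/\eps)$. Then there is an explicit $(2^{n-\rho},\eps)$-condenser with input length $n$, seed length $O(\log(\rho/\eps))$, and output length at most $n-\rho/200$.
\end{lemma}

\begin{IEEEproof}
We assume that $n$ is even and save one additional bit; for odd $n$ we first append a zero to the input. Let $s=\lfloor\rho/40\rfloor$ and $Q=2^{18s}$. Identify $\{0,1\}^{n-36s}$ with a set $\Omega=\Z_m^2$. The words of length $6s$ in the permutations of Theorem~\ref{thm:GG} give $Q$ permutations $\pi_a$ of $\Omega$, which we index by $a\in\mathrm{GF}(Q)$. Let $A$ be their averaging operator. On functions with sum zero, the square of its norm is at most $(25/32)^{6s}\le2^{-2s}$.

Choose $I\subseteq\mathrm{GF}(Q)$ whose size is a power of two in $[4/\eps,8/\eps)$. For large $c$ we have $|I|^2\le2^s$. Write an input as $x=(g,a,a')\in\Omega\times\mathrm{GF}(Q)^2$, and for $i\in I$ put
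$$
\beta_i(x)=\pi_{a+ia'}(g).
$$
For each $i$, the map $x\mapsto(\beta_i(x),a,a')$ is a bijection. Let $C_0$ be the $(2^{35s},\eps/2)$-condenser on $36s$ bits given by Theorem~\ref{thm:GUV} with $\alpha=1/70$. Define
$$
C(x,(i,y))=\bigl(\beta_i(x),\,C_0((a,a'),y)\bigr).
$$
The seed length is as claimed. For large $c$ the number of bits removed is at least
$$
s/2-O(\log(s/\eps))\ge s/4+1\ge\rho/200+1 .
$$

Let $|S|\le2^{n-\rho}$. Let $V_i$ be the set of elements of $\Omega$ which have more than $2^{35s}$ preimages in $S$ under $\beta_i$. Then $|V_i|\le v$, where $v=2^{-35s}|S|$. If $i\ne i'$ then $(a+ia',a+i'a')$ runs over all pairs of field elements. Hence, the number of $x$ with $\beta_i(x)\in V_i$ and $\beta_{i'}(x)\in V_{i'}$ is
\begin{align*}
Q^2\langle A1_{V_i},A1_{V_{i'}}\rangle
&\le Q^2\bigl(v^2/|\Omega|+2^{-2s}v\bigr)\\
&\le(2^{2s-\rho}+2^{-s})|S|\le2^{1-s}|S| .
\end{align*}
Let $f(x)$ be the number of $i$ with $\beta_i(x)\in V_i$. Since $f\le1+\binom f2$, we have
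$$
\sum_{x\in S}f(x)\le|S|+|I|^22^{-s}|S|\le2|S| .
$$
Thus $\beta_i(x)\notin V_i$ for all but a fraction $2/|I|\le\eps/2$ of the pairs $(x,i)\in S\times I$. For each $i$, apply the property of $C_0$ to the part of $S$ in each fiber of $\beta_i$ over $\Omega\setminus V_i$. The average size of the image of $S$ is therefore at least $(1-\eps/2)^2|S|\ge(1-\eps)|S|$.
\end{IEEEproof}

\begin{lemma}
\label{lem:cond}
Let $n,w\ge0$ and $T\ge2$ be integers with $n\le w+T$. There is an explicit $(2^w,1/T)$-condenser with input length $n$, seed length $O(\log^2T)$, and output length at most $w+O(\log T)$.
\end{lemma}

\begin{IEEEproof}
The composition of a $(W,\eps)$-condenser and a $(W,\eps')$-condenser, with independent seeds, is a $(W,\eps+\eps')$-condenser. This follows by fixing the first seed and averaging over the second.

Let $\rho$ be the current length minus $w$. As long as $\rho\ge3c\log T$, apply Lemma~\ref{lem:step} with $\eps=T^{-2}$. Each step decreases $\rho$ by at least $\rho/200$. Hence, the number of steps is $O(\log T)$, and it is also at most $T$. The bounds on the seed length and on the error follow.
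\end{IEEEproof}

\section{Colorings for Arbitrary Clusters}
\label{sec:color}

\subsection{The cost of an error}

A \emph{$k$-tile} is a cube of side $4^k$ whose least corner has all its coordinates divisible by $4^k$. Let $\nu_k(S)$ be the number of $k$-tiles which meet a set $S$. For a given integer $\tau$ define
$$
\cost(S)=\sum_{k=0}^{\tau}2^k\nu_k(S).
$$
The cost is monotone and subadditive, and $|S|\le\cost(S)$. The next lemma shows that clusters have small cost.

\begin{lemma}
\label{lem:cost}
If $S$ is contained in the union of at most $t$ clusters whose sizes sum to at most $b$, then
$$
\nu_k(S)\le2^D(2b/4^k+t),\qquad\cost(S)\le2^{D+1}(2b+2^\tau t).
$$
\end{lemma}

\begin{IEEEproof}
A traversal of a spanning tree visits a cluster of size $b'$ by a walk with fewer than $2b'$ vertices. Cut the walk into at most $2b'/4^k+1$ pieces, each with at most $4^k$ consecutive vertices. Each piece meets at most $2^D$ of the $k$-tiles. Summation over the clusters, and then over $k$, gives the two bounds.
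\end{IEEEproof}

In the rest of this section the positions lie in the cube $\{0,\ldots,4^\kappa-1\}^D$. The $k$-tile which contains $x$ is denoted by $x^{(k)}$, and its address has $2D(\kappa-k)$ bits. We call the pair $(\kappa,\tau)$ \emph{admissible} if
$$
c_0\log^2(2\kappa)\le\tau\le\kappa ,
$$
where $c_0$ is a large constant chosen below. Let $\kappa_0$ be a constant such that $(\kappa,\kappa)$ is admissible for all $\kappa\ge\kappa_0$.

\subsection{The colorings}

Let $(\kappa,\tau)$ be admissible. Let $1\le W\le B$ be real numbers, and assume that $K=B/W\le\kappa^2$. We will color the cube so that the sets with size at most $W$ and cost at most $B$ have few repeated colors. The construction uses three constants, chosen in the order $c_1,c_2,c_0$, each large with respect to the previous ones.

\noindent{\bf Scales:} Let $k_*=\lceil c_2\log(2K)\rceil$. Admissibility gives $\tau\ge k_*$. Start with $\tau$, apply $k\mapsto\lfloor k/(16D)\rfloor$ repeatedly, and keep the terms which are at least $k_*$. Denote them by $k_1<\cdots<k_J=\tau$. Then
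\begin{equation}
\label{eq:k1}
k_*\le k_1<16Dk_* .
\end{equation}
Put $k_0=0$ and $k_{J+1}=\kappa$. For $0\le j\le J$, let $u_j$ be the string of $2D(k_{j+1}-k_j)$ bits which specifies $x^{(k_j)}$ inside $x^{(k_{j+1})}$, and let
$$
a_j=\lceil c_1\log^2k_{j+1}\rceil .
$$
For large $c_2$ and $c_0$ we have
\begin{equation}
\label{eq:aj}
2a_j\le k_j/8,\qquad1\le j\le J .
\end{equation}
For $j<J$ this follows from $k_{j+1}<16D(k_j+1)$ and $k_j\ge c_2$. For $j=J$ it follows from admissibility.

\noindent{\bf Components:} Let $\omega=\lceil\log W\rceil$, let $m_j=\omega+2a_j$ for $0\le j\le J$, and let $m_{J+1}=0$. We use the following functions, each with a seed of $a_j$ bits.
\begin{itemize}
\item For $0\le j<J$, a $(k_{j+1}/4,\,1/k_{j+1})$-extractor $F_j$ with input $u_j$ and output length $2a_{j+1}$. It exists by Theorem~\ref{thm:GUV} and~\eqref{eq:aj}.
\item For $0\le j\le J$, a $(2^{\omega+a_j},\,1/k_{j+1})$-condenser $C_j$ with input length $m_{j+1}+2D(k_{j+1}-k_j)$ and output length $m_j$. It exists by Lemma~\ref{lem:cond} with $w=\omega+a_j$ and $T=3Dk_{j+1}$. The hypothesis of that lemma follows from~\eqref{eq:aj}.
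\end{itemize}
In both cases the required seed length, and in the second case the excess of the output length over $w$, are $O(\log^2k_{j+1})$. The constant $c_1$ is chosen so that they are at most $a_j$.

\noindent{\bf Colors:} A seed of level $j$ is a pair $y=(y',y'')$ of strings with $a_j$ bits each. We define the color of a $k_j$-tile under such a seed, starting from the largest scale:
\begin{align*}
\Phi_J(x^{(k_J)},y)&=C_J(u_J,y''),\\
\Phi_j(x^{(k_j)},y)&=C_j\bigl((\phi,u_j),y''\bigr),\qquad0\le j<J,
\end{align*}
where
$$
\phi=\Phi_{j+1}\bigl(x^{(k_{j+1})},F_j(u_j,y')\bigr).
$$
Thus the seeds are passed from small tiles to large tiles, as in block-source extraction~\cite{NZ}, and the colors are passed back. Each of the $d=2^{2a_0}$ seeds $y$ of level 0 gives a coloring $x\mapsto\Phi_0(x,y)$ of the positions.

\begin{lemma}
\label{lem:main}
Let $S$ be a nonempty set with $|S|\le W$ and $\cost(S)\le B$. Let $X$ be uniform on $S$, and let $Y_j$ be a uniform seed of level $j$, independent of $X$. For each $0\le j\le J$ there is a function $G_j$ such that
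$$
p_j=\Pr\bigl[G_j(Y_j,\Phi_j(X^{(k_j)},Y_j))\ne X^{(k_j)}\bigr]
$$
satisfies
$$
|S|\,p_j\le3W\sum_{i=j+1}^{J+1}\frac1{k_i}.
$$
\end{lemma}

\begin{IEEEproof}
We use downward induction on $j$. The string $u_J$ is the whole address of $x^{(k_J)}$, so Lemma~\ref{lem:invert} gives $p_J\le1/k_{J+1}$.

Let $j<J$ and put $k=k_{j+1}$. Write $Y_j=(Y',Y'')$, let $U$ be the string $u_j$ of $X$, and let $\widetilde Y=F_j(U,Y')$.

We first show that $\widetilde Y$ is nearly uniform given $X^{(k)}$. Call a $k$-tile \emph{light} if it contains fewer than $2^{3k/8}$ points of $S$. Since $k\le\tau$, we have $\nu_k(S)\le B2^{-k}$. As $k\ge k_*$, the number of points of $S$ in light tiles is at most
$$
B2^{-5k/8}=WK2^{-5k/8}\le W/k .
$$
A $k_j$-tile has $2^{2Dk_j}\le2^{k/8}$ positions. Hence, given that $X^{(k)}$ is a particular tile which is not light, $U$ takes each value with probability at most $2^{-k/4}$. By the extractor property, the statistical distance between $(X^{(k)},\widetilde Y)$ and $(X^{(k)},Y_{j+1})$ is at most
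\begin{equation}
\label{eq:dist}
\frac1k+\frac{W}{k|S|}.
\end{equation}

Next, the input of $C_j$ is
$$
Z=\bigl(\Phi_{j+1}(X^{(k)},\widetilde Y),\,U\bigr).
$$
It is a function of $(X,Y')$. Therefore, it is independent of $Y''$, and it takes at most $W2^{a_j}\le2^{\omega+a_j}$ values. By Lemma~\ref{lem:invert}, $Z$ can be recovered from $Y''$ and $\Phi_j(X^{(k_j)},Y_j)$, with failure probability at most $1/k$.

The function $G_j$ recovers $Z$ in this way and computes $\widetilde Y$ from $U$ and $Y'$. It then applies $G_{j+1}$ to $\widetilde Y$ and the first part of $Z$, to obtain $X^{(k)}$. Together with $U$ this gives $X^{(k_j)}$. Whether $G_{j+1}$ fails on the correct arguments is determined by the pair $(X^{(k)},\widetilde Y)$. Hence, by~\eqref{eq:dist},
$$
p_j\le p_{j+1}+\frac2k+\frac{W}{k|S|}.
$$
Multiplication by $|S|\le W$ completes the induction.
\end{IEEEproof}

Let $H$ be the binary matrix with one row for each pair consisting of a coloring and a color. The row is the indicator of the corresponding color class. Each column of $H$ has weight $d$. Let $\Gamma(S)$ be the set of rows which have a one in some column of $S$.

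\begin{theorem}
\label{thm:color}
Let $(\kappa,\tau)$ be admissible, $1\le W\le B$, and $K=B/W\le\kappa^2$. The matrix $H$ has $O(WK^{1/4})$ rows and column weight $d=O(K^{1/4})$. Every $S$ with $|S|\le W$ and $\cost(S)\le B$ satisfies
$$
|\Gamma(S)|\ge d\,(|S|-W/128).
$$
Each color is computed in time polynomial in $\kappa+\log W$.
\end{theorem}

\begin{IEEEproof}
The number of rows is $2^{\omega+4a_0}\le2W2^{4a_0}$. By~\eqref{eq:k1} we have $a_0=O((\log\log4K)^2)$, and so $2^{4a_0}=O(K^{1/4})$. A color is computed by $O(J)$ evaluations of explicit functions.

Let $S$ be nonempty. The numbers $k_1,\ldots,k_J$ grow by a factor of at least 16, and $k_{J+1}\ge k_1$. Hence, for large $c_2$, Lemma~\ref{lem:main} gives $|S|p_0\le9W/k_1\le W/128$. For a fixed $y$, the positions which $G_0(y,\cdot)$ recovers correctly have distinct colors. Summation over $y$ gives $|\Gamma(S)|\ge d|S|(1-p_0)$.
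\end{IEEEproof}

\noindent{\bf Remark:} The functions $G_j$ depend on $S$. They appear only in the proof, and the decoder does not compute them.

\section{Correction of Errors with Bounded Cost}
\label{sec:cost}

Let $(\kappa,\tau)$ be admissible, and let $\cA$ be any set of positions in the cube of side $4^\kappa$. We first show that the colorings find most of an error.

\begin{lemma}
\label{lem:reduce}
Let $1\le W\le B$, $W\le|\cA|$, and $K=B/W\le\kappa^2$. There is a matrix with $O(WK^{1/4})$ rows, and columns indexed by $\cA$, with the following property. From the syndrome of any $E\subseteq\cA$ with $|E|\le W$ and $\cost(E)\le B$, one can compute $U\subseteq\cA$ such that
$$
|E\triangle U|\le W/8,\qquad\cost(E\triangle U)\le2B .
$$
The construction and the computation take time polynomial in $|\cA|+\kappa$.
\end{lemma}

\begin{IEEEproof}
Take the matrix of Theorem~\ref{thm:color} for the parameters $2W$ and $2B$, restricted to $\cA$. Then
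\begin{equation}
\label{eq:exp}
|\Gamma(S)|\ge d|S|-dW/64
\end{equation}
whenever $|S|\le2W$ and $\cost(S)\le2B$. Let $P$ be the set of positions for which at least $d/2$ of their $d$ rows have syndrome bit one. Let $U$ be a largest subset of $P$ with $|U|\le W$ and $\cost(U)\le B$. By subadditivity, $\cost(E\triangle U)\le2B$.

Let $e$ be the number of ones in the columns of $E$ which lie in rows that meet $E$ more than once. Then $|\Gamma(E)|\le d|E|-e/2$, so $e\le dW/32$ by~\eqref{eq:exp}. A row which meets $E$ exactly once has syndrome bit one. Thus each position of $E\setminus P$ contributes more than $d/2$ to $e$, and $|E\setminus P|\le W/16$. Since $E\cap P$ satisfies the constraints on $U$,
\begin{equation}
\label{eq:large}
|U|\ge|E|-W/16 .
\end{equation}

Every row with syndrome bit one belongs to $\Gamma(E)$. Hence,
$$
|\Gamma(E\cup U)|\le d|E|+\tfrac d2\,|U\setminus E| .
$$
Comparison with~\eqref{eq:exp} for $S=E\cup U$ gives $|U\setminus E|\le W/32$. By~\eqref{eq:large} we then have $|E\setminus U|\le3W/32$, and so $|E\triangle U|\le W/8$.

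It remains to find $U$. For each $k$-tile $v$ which meets $P$, $k\le\tau$, and each $s\le|P\cap v|$, let $f_v(s)$ be the minimum of $\sum_{i\le k}2^i\nu_i(V)$ over the $s$-subsets $V$ of $P\cap v$. We have $f_v(0)=0$, and $f_v(1)=1$ if $k=0$. For $k,s>0$,
$$
f_v(s)=2^k+\min\sum_{v'}f_{v'}(s_{v'}),
$$
where $v'$ runs over the $(k-1)$-tiles in $v$ which meet $P$, and the minimum is subject to $\sum s_{v'}=s$. These tables are computed in polynomial time by merging the subtiles one at a time. Merging the tables of all the $\tau$-tiles gives a subset of $P$ with least cost for each size, and hence gives $U$.
\end{IEEEproof}

One application of Lemma~\ref{lem:reduce} divides the bound on the weight by eight and only doubles the bound on the cost. The next application therefore needs fewer checks.

\begin{theorem}
\label{thm:cost}
For every $M\ge1$ there is a binary parity-check matrix on $\cA$, with $O(M)$ rows, whose code corrects every error of cost at most $M$. The matrix is constructed, and the error is computed from its syndrome, in time polynomial in $|\cA|+\kappa$.
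\end{theorem}

\begin{IEEEproof}
If $M\ge|\cA|$ take the identity matrix. Otherwise, let $W_i=M/8^i$ and $B_i=2^iM$. Let $I$ be the least integer for which $8^I\ge2D\kappa+1$ or $W_I<1$. For $0\le i<I$ we have $W_i\ge1$ and
$$
B_i/W_i=16^i\le(2D\kappa+1)^{4/3}\le\kappa^2,
$$
since $\kappa\ge c_0$. Stack the matrices of Lemma~\ref{lem:reduce} for the pairs $(W_i,B_i)$, $0\le i<I$. Their total number of rows is
$$
\sum_{i<I}O(M8^{-i}2^i)=O(M).
$$
If $W_I\ge1$, add the checks of a BCH code of length $|\cA|$ which corrects $\lfloor W_I\rfloor$ errors. There are at most $(2D\kappa+1)W_I\le M$ of them.

Let $E_0$ be an error of cost at most $M$. At step $i$ the residual error $E_i$ has weight at most $W_i$ and cost at most $B_i$, and all its syndromes are known by linearity. Lemma~\ref{lem:reduce} gives a set $U_i$ for which $E_{i+1}=E_i\triangle U_i$ satisfies the bounds of step $i+1$. The last residual error $E_I$ is empty or is found by the BCH decoder.
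\end{IEEEproof}

\section{Correction of One Arbitrary Cluster}
\label{sec:one}

We now consider an $n_1\times\cdots\times n_D$ array and a cluster size $b\le N$. The code has one component which identifies the pattern and $D$ components which locate it.

\noindent{\bf Identification:} Let $\kappa$ be the least integer with $\kappa\ge\kappa_0$ and $4^\kappa\ge2b$. Put $\tau=\kappa$ and $L=4^\kappa=O(b)$. Apply Theorem~\ref{thm:cost} to the whole cube of side $L$, with $M=2^{D+1}(2b+2^\kappa)$. We obtain a matrix with $R=O(b)$ rows. For a position $x$ of the array, let $h(x)$ be its column at $x\bmod L$. The first $R$ checks on a word $(c_x)$ are
$$
\sum_xc_xh(x)=0 .
$$

\noindent{\bf Location:} Fix a coordinate $i$. The \emph{slab} with index $u$ is the set of positions with $\lfloor x_i/L\rfloor=u$. There are $s_i\le n_i$ nonempty slabs. Let $\sigma_u$ be the sum of $c_xh(x)$ over slab $u$, and let $\mu=\lceil\log(Rs_i+1)\rceil$. There are two cases.
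\begin{itemize}
\item If $\mu\ge2R$, let $\theta$ be a primitive element of GF($2^\mu$). Regard each $\sigma_u$ as a binary polynomial of degree less than $R$, and require
$$
\sum_u\theta^{Ru}\sigma_u(\theta)=0 .
$$
This uses $\mu\le\log n_i+\log R+2$ binary checks.
\item If $\mu<2R$, then $s_i<2^{2R}$. Regard the $\sigma_u$ as elements of GF($2^{2R}$), and impose four RS checks on the word $(\sigma_u)$. This uses $8R$ binary checks.
\end{itemize}

\begin{theorem}
\label{thm:one}
For all $n_1,\ldots,n_D$ and all $1\le b\le N$, the above code corrects an arbitrary cluster of size $b$, and its redundancy is at most
$$
\log N+O(b).
$$
It is constructed, encoded, and decoded deterministically in time polynomial in $N$.
\end{theorem}

\begin{IEEEproof}
The number of checks is at most $\log N+(8D+1)R$. Let $E$ be a subset of a cluster of size at most $b$. Its coordinates vary by at most $b-1<L$, so reduction modulo $L$ is injective on $E$. The reduction maps $k$-tiles onto $k$-tiles for $k\le\kappa$, so it does not increase the cost. By Lemma~\ref{lem:cost} and Theorem~\ref{thm:cost}, the first $R$ checks determine the set $E\bmod L$. They also give a nonzero syndrome to every nonempty subset of $E$. If $E\bmod L$ is empty we are done.

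Otherwise, fix a coordinate $i$, and let $u$ be the least index of a slab which meets $E$. Then $E$ lies in slabs $u$ and $u+1$. If it meets only slab $u$, the residues $x_i\bmod L$ of its points differ by at most $b-1$. If it meets both slabs, two of these residues differ by more than $L-b\ge b$. In that case the residues from slab $u$ are greater than $L/2$, and those from slab $u+1$ are smaller than $L/2$. Thus the decoder knows which points of $E\bmod L$ come from each of the two slabs. It can compute the corresponding sums $h_0\ne0$ and $h_1$ of the vectors $h(x)$.

In the first case of the construction, the location syndrome is
$$
\theta^{Ru}\bigl(h_0(\theta)+\theta^Rh_1(\theta)\bigr).
$$
The second factor is known. It is nonzero, because it is the value at $\theta$ of a nonzero binary polynomial of degree less than $2R\le\mu$. Since $0\le Ru<2^\mu-1$, the syndrome determines $u$. In the second case, the word of slab sums of $E$ has at most two nonzero symbols. The RS decoder finds it, and its first nonzero symbol has index $u$. Doing this for every $i$ gives all the coordinates of all the points of $E$.

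Finally, the cube has $O(b^D)$ positions, and $2^\mu=O(Rn_i)$. Hence, Theorem~\ref{thm:cost}, the search for $\theta$, and the search for $u$ all take time polynomial in $N$.
\end{IEEEproof}

The usual counting argument shows that the order of the excess redundancy cannot be improved.

\begin{theorem}
\label{thm:lower}
If $b\le N/2$, then every code, linear or not, which corrects an arbitrary cluster of size $b$ has redundancy at least $\log N+b-2$.
\end{theorem}

\begin{IEEEproof}
Order the positions along a path which passes through the whole array by adjacent steps. Consider the errors which are contained in $b$ consecutive positions of the path and contain the first of them. There are $(N-b+1)2^{b-1}\ge N2^{b-2}$ such errors, and the translates of the code by them are disjoint.
\end{IEEEproof}

\section{Correction of Several Clusters}
\label{sec:several}

Theorem~\ref{thm:cost} applies to all errors of small cost, whether or not they lie in one cluster. We use it in two ways. The first is suitable for large clusters. The second is a generalized concatenation~\cite{Zin}, and it is suitable for small ones.

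\begin{theorem}
\label{thm:several}
Let $N\ge16$ and $1\le t\le b\le N$. There is a binary linear code which corrects every error contained in at most $t$ clusters whose sizes sum to at most $b$. For a constant $c$, its redundancy is at most a constant times the smaller of
$$
b+t\,2^{c(\log\log N)^2}\quad\text{and}\quad b\log\log N+t\log N .
$$
It is constructed, encoded, and decoded deterministically in time polynomial in $N$.
\end{theorem}

\begin{IEEEproof}
For the first bound, take the least $\kappa\ge\kappa_0$ with $4^\kappa\ge\max_in_i$, and put $\tau=\lceil c_0\log^2(2\kappa)\rceil$. Apply Theorem~\ref{thm:cost} to the array itself, with the bound on the cost from Lemma~\ref{lem:cost}.

For the second bound, take the least $\kappa\ge\kappa_0$ with $z=4^\kappa\ge\log(2N)$, and put $\tau=\kappa$. Then $z=O(\log N)$. In the rest of the proof a tile means a $\kappa$-tile. Let $e_v$ be the cost of the part of the error in tile $v$. By Lemma~\ref{lem:cost},
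$$
\sum_ve_v\le M=2^{D+1}(2b+\sqrt z\,t),
$$
and at most $q_0=\lfloor2^D(2b/z+t)\rfloor$ of the $e_v$ are nonzero. Also, $e_v\le2z^D$ for every $v$. Let $M_j=4^jz$ for $0\le j\le J$, where $J=O(\log\log N)$ is the least index with $M_J\ge4z^D$. For $j\ge1$ put $q_j=\lfloor2M/M_{j-1}\rfloor$.

For each $j$, apply Theorem~\ref{thm:cost} with cost bound $M_j$ to the positions of each tile. Pad the resulting syndromes to a common length $R_j$ with $M_j\le R_j=O(M_j)$. They form a word over GF($2^{R_j}$) of length at most $N<2^{R_j}$. Impose $2q_j$ RS checks on this word. The total number of binary checks is
$$
\sum_{j=0}^J2q_jR_j=O(b+tz+JM)=O(b\log\log N+t\log N).
$$

The decoder works in rounds $j=0,\ldots,J$. Before round $j$, the residual error in each tile $v$ has the following properties.
\begin{enumerate}
\item Its cost is at most $e_v+M_j/3$.
\item It is empty if $e_v=0$, and also if $j\ge1$ and $e_v\le M_{j-1}/2$.
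\end{enumerate}
Both hold for $j=0$. By the second property, at most $q_j$ tiles have a nonempty residual error. Hence, the RS decoder finds the level-$j$ syndromes of all the tiles. In each tile with a nonzero syndrome we run the decoder of Theorem~\ref{thm:cost}. We subtract its output if that output is a set of cost at most $M_j$.

The first property is preserved, since $M_j/3+M_j=M_{j+1}/3$, where $M_{j+1}=4M_j$. Tiles without a residual error are not changed. If $e_v\le M_j/2$, the residual error in $v$ has cost at most $M_j$, and so it is removed. Thus the second property is preserved as well. After round $J$ no error remains.
\end{IEEEproof}

\noindent{\bf Remark:} Such a code must correct all subsets of one cluster of size $b$, and all sets of $t$ positions. Its redundancy is therefore at least $\max\{b,\,t\log(N/t)\}$. For $t\le N^{1-\delta}$, with fixed $\delta>0$, this is $\Omega(b+t\log N)$. In that range Theorem~\ref{thm:several} has optimal order when
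$$
\frac bt\le\frac{\log N}{\log\log N}\qquad\text{or}\qquad\frac bt\ge2^{c(\log\log N)^2}.
$$
Between these two values it is within a factor $O(\log\log N)$ of the lower bound.

\section{Conclusion and Open Problems}
\label{sec:conc}

We have shown the following.
\begin{enumerate}
\item In every fixed dimension, and for all $b\le N/2$, the least redundancy for an arbitrary cluster of size $b$ is $\log N+\Theta(b)$, up to an additive constant. This order is attained by linear codes with deterministic polynomial-time algorithms.
\item A constant number of explicit colorings with $O(b)$ colors separate, on average, almost all the positions of every cluster of size $b$. This is the case $W=B=O(b)$ of Theorem~\ref{thm:color}, applied to the array reduced modulo $L$.
\item The same method corrects several clusters, with redundancy of optimal order in the ranges given in Section~\ref{sec:several}.
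\end{enumerate}

Our constants are very large, and the codes are not meant for small clusters. We have not determined the best constant in the term $O(b)$, and a practical construction with linear excess redundancy would be of interest.

For several clusters we did not reach $O(b+t\log N)$ for all parameters. The missing case is that of clusters which are somewhat larger than $\log N$, but too small to supply the seeds that hash their own addresses.

Finally, our colorings rely on the partition of the array into tiles, each met by a cluster in many positions on average. We do not know an explicit code with redundancy $O(b+\log N)$ for connected errors in an arbitrary graph of bounded degree.

\begin{thebibliography}{99}

\bibitem{AMT} K.~A.~S. Abdel-Ghaffar, R.~J. McEliece, and H.~C.~A. van Tilborg, ``Two-dimensional burst identification codes and their use in burst correction,'' \emph{IEEE Trans. Inf. Theory}, vol.~34, pp.~494--504, 1988.

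\bibitem{BBC} B.~Bah, L.~Baldassarre, and V.~Cevher, ``Model-based sketching and recovery with expanders,'' in \emph{Proc. SODA}, 2014; arXiv:1402.1035.

\bibitem{BES} H.~Berend, O.~Elishco, and M.~Schwartz, ``On multidimensional 2-weight-limited burst-correcting codes,'' arXiv:2510.25592, 2025.

\bibitem{BBV} M.~Blaum, J.~Bruck, and A.~Vardy, ``Interleaving schemes for multidimensional cluster errors,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, pp.~730--743, 1998.

\bibitem{CRVW} M.~Capalbo, O.~Reingold, S.~Vadhan, and A.~Wigderson, ``Randomness conductors and constant-degree lossless expanders,'' in \emph{Proc. STOC}, 2002, pp.~659--668.

\bibitem{CRT} I.~Cohen, R.~Roth, and A.~Ta-Shma, ``HDX condensers,'' in \emph{Proc. FOCS}, 2023.

\bibitem{EY} T.~Etzion and E.~Yaakobi, ``Error-correction of multidimensional bursts,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, pp.~961--976, 2009; arXiv:0712.4096.

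\bibitem{Gol} L.~Golowich, ``New explicit constant-degree lossless expanders,'' in \emph{Proc. SODA}, 2024; arXiv:2306.07551.

\bibitem{GUV} V.~Guruswami, C.~Umans, and S.~Vadhan, ``Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes,'' \emph{J. ACM}, vol.~56, no.~4, 2009.

\bibitem{HLW} S.~Hoory, N.~Linial, and A.~Wigderson, ``Expander graphs and their applications,'' \emph{Bull. Amer. Math. Soc.}, vol.~43, pp.~439--561, 2006.

\bibitem{IR} P.~Indyk and I.~Razenshteyn, ``On model-based RIP-1 matrices,'' in \emph{Proc. ICALP}, 2013; arXiv:1304.3604.

\bibitem{NZ} N.~Nisan and D.~Zuckerman, ``Randomness is linear in space,'' \emph{J. Comput. System Sci.}, vol.~52, pp.~43--52, 1996.

\bibitem{Roth} R.~M. Roth, \emph{Introduction to Coding Theory}. Cambridge University Press, 2006.

\bibitem{SE} M.~Schwartz and T.~Etzion, ``Two-dimensional cluster-correcting codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, pp.~2121--2132, 2005.

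\bibitem{Sh} V.~Shoup, ``New algorithms for finding irreducible polynomials over finite fields,'' \emph{Math. Comp.}, vol.~54, pp.~435--447, 1990.

\bibitem{SS} M.~Sipser and D.~A. Spielman, ``Expander codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, pp.~1710--1722, 1996.

\bibitem{Sp} D.~A. Spielman, ``Linear-time encodable and decodable error-correcting codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, pp.~1723--1731, 1996.

\bibitem{YE} E.~Yaakobi and T.~Etzion, ``High dimensional error-correcting codes,'' in \emph{Proc. ISIT}, 2010; arXiv:0910.5697.

\bibitem{Zin} V.~A. Zinoviev, ``Generalized cascade codes,'' \emph{Problemy Peredachi Informatsii}, vol.~12, no.~1, pp.~5--15, 1976.

\end{thebibliography}

\end{document}
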